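\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\z}{\zeta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\shf}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\proof}{\medskip\noindent{\em Proof.\ \ }}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Conj}{Conjecture}
\newtheorem{Prop}{Proposition}

\title{\bf Spectral and Modular Aspects\\ of the Zagier Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zagier's identity for the multiple zeta value $\z(3,1,\ldots,3,1)$ evaluates an iterated integral of the forms $dx/x$ and $dx/(1-x)$. We determine all positive measures that can replace the second form without changing the result. They make up an infinite-dimensional family, in which we exhibit an explicit one-parameter deformation of the classical case, given by meromorphic modular forms of weight four. We then find which identities survive on the whole family: among sums over insertions of 2's, these are exactly the Bowman--Bradley identities. Finally, we prove a converse to the cyclic insertion theorem of Hirose and Sato.
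\end{abstract}

\section{Introduction}

For positive integers $s_1,\ldots,s_k$ with $s_1\ge2$ and a bounded sequence $a(1),a(2),\ldots$, consider the nested sum
\begin{equation}\label{series}
\z_a(s_1,\ldots,s_k):=\sum_{n_1>\cdots>n_k>0}\ \prod_{j=1}^k\frac{a(n_j-n_{j+1})}{n_j^{s_j}},\qquad n_{k+1}:=0.
\end{equation}
The choice $a=1$ gives the {\em multiple zeta values (MZVs)} $\z(s_1,\ldots,s_k)$. Write $\{X\}^n$ for $n$ copies of $X$. Zagier \cite{Zag} conjectured that
\begin{equation}\label{zagier}
\z(\{3,1\}^n)=\frac{2\pi^{4n}}{(4n+2)!},
\end{equation}
and Borwein, Bradley, Broadhurst and Lison\v ek proved this in \cite{BBBLa,BBBL}. In \cite{BBBL} they also introduced the values
\[
Z(m_0,\ldots,m_{2n}):=\z(\{2\}^{m_0},3,\{2\}^{m_1},1,\{2\}^{m_2},\ldots,3,\{2\}^{m_{2n-1}},1,\{2\}^{m_{2n}})
\]
and, with $M:=m_0+\cdots+m_{2n}$, conjectured the {\em cyclic insertion} identity
\begin{equation}\label{cyclic}
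\sum_{j=0}^{2n}Z(m_j,\ldots,m_{2n},m_0,\ldots,m_{j-1})=\frac{\pi^{4n+2M}}{(4n+2M+1)!}.
\end{equation}
Their two theorems are the cases $M=0$ and $M=1$. Bowman and Bradley \cite{BoBr} obtained the averaged form
\begin{equation}\label{bb}
\sum_{m_0+\cdots+m_{2n}=M}Z(m_0,\ldots,m_{2n})=\frac1{2n+1}\binom{2n+M}{M}\frac{\pi^{4n+2M}}{(4n+2M+1)!}.
\end{equation}
Hirose and Sato \cite{HS} finally proved (\ref{cyclic}), along with Charlton's generalization \cite{Ch}, as a consequence of their block shuffle identities.

All these results concern $a=1$. Our aim is to replace this hypothesis by a necessary and sufficient one, and to decide how much of (\ref{cyclic}) remains true. The starting point is the remark, implicit in \cite{BBBL,BoBr}, that (\ref{zagier}) and (\ref{bb}) need only the shuffle rule and the values $\z(\{2\}^n)$. These values encode the spectrum of a vibrating string, and a string is far from being determined by its spectrum.

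In Section~\ref{sec-words} we attach MZVs to a positive measure, and in Section~\ref{sec-spec} we express some of them through its spectrum. Section~\ref{sec-int} contains an elliptic integral representation. In Section~\ref{sec-main} we describe all measures that satisfy (\ref{zagier}); they are parametrized by arbitrary sequences of positive numbers. We also prove there that (\ref{zagier}) and (\ref{bb}) hold, {\em with unchanged right-hand sides,} for the sums (\ref{series}) with
\[
\sum_{m\ge1}a(m)x^m=\frac{\theta_2(px)^4\,\theta_4(px)^4}{\theta_3(p)^4\,\bigl(\lambda(p)-\lambda(px)\bigr)},\qquad 0<p<1.
\]
Here the $\theta_i$ are Jacobi's theta constants and $\lambda=\theta_2^4/\theta_3^4$. The classical case is the limit $p\to0$. In Section~\ref{sec-all} we determine the ideal of relations, among Dyck words, that are valid on the whole family. It follows that (\ref{cyclic}) holds throughout the family exactly when $n=0$ or $M\le1$. Finally, in Section~\ref{sec-rigid} we show that, among smooth densities, the case $n=1$ of (\ref{cyclic}) already characterizes the classical MZVs.

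\section{The MZVs of a String}
\label{sec-words}

\begin{Def}
A {\em string} is a positive Borel measure $\mu$ on $(0,\infty)$ such that $\int y\,d\mu(y)<\infty$. We identify the letter $A$ with $dy$ and the letter $B$ with $d\mu$. For a word $w=w_1\cdots w_N$ in these letters we put
\[
\langle w,\mu\rangle:=\int_{0<y_1<\cdots<y_N}w_1(y_1)\cdots w_N(y_N),
\]
and we define $\z_\mu(s_1,\ldots,s_k):=\langle A^{s_1-1}B\cdots A^{s_k-1}B,\mu\rangle$.
\end{Def}

If $\mu$ has atoms, each atom of mass $\beta$ is first opened into an interval of length $\beta$, on which $A=0$ and $B$ is Lebesgue measure. Thus $A$ and $B$ are always atomless, and the shuffle rule $\langle u,\mu\rangle\langle v,\mu\rangle=\langle u\shf v,\mu\rangle$ holds. We write $Z_\mu$ for the $Z$-values formed with $\z_\mu$.

\medskip
{\em Example.} Let $d\mu=\sum_{m\ge1}a(m)e^{-my}\,dy$ with $a$ bounded. Termwise integration shows that $\z_\mu$ is the sum (\ref{series}). We call $dy/(e^y-1)$ the {\em classical} string. In the variable $x=e^{-y}$ it gives $A=dx/x$ and $B=dx/(1-x)$.
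\medskip

The {\em height} $h(u)$ of a word $u$ is its number of $A$'s minus its number of $B$'s. A {\em Dyck word} is a word of height $0$ with no prefix of negative height; its {\em degree} is half its length. The Dyck words span a commutative $\C$-algebra $\D$ under the shuffle product. Every Dyck word $w$ of degree $k$ occurs in the $k$th shuffle power of $AB$, so
\begin{equation}\label{bound}
0\le\langle w,\mu\rangle\le\langle AB,\mu\rangle^k<\infty.
\end{equation}
Let $\Lambda$ be the subalgebra of $\D$ generated by the words $(AB)^k$.

\begin{Def}
A Dyck word is {\em low} if no prefix has height greater than $2$. The low words are exactly the words
\[
(AB)^{m_0}\prod_{j=1}^n A\,(AB)^{m_{2j-1}+1}B\,(AB)^{m_{2j}}
\]
that represent the values $Z(m_0,\ldots,m_{2n})$. We call $(n,M)$ the {\em type} of this word, and denote by $U_{n,M}$ the sum of all low words of type $(n,M)$.
\end{Def}

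A concatenation $uv$ of two Dyck words is low if and only if $u$ and $v$ are low, and its type is then the sum of their types.

\section{Spectral Identities}
\label{sec-spec}

We shall need the following form of the inverse spectral theorem of Stieltjes and Krein, which is due to Eckhardt.

\begin{Prop}\label{inverse}
For a string $\mu$, the integral operator on $L^2(\mu)$ with kernel $\min(y,y')$ has simple eigenvalues $\xi_1>\xi_2>\cdots>0$ with sum $\int y\,d\mu$. Normalize the eigenfunctions by $\phi_j(y)\sim y$ as $y\to0$, and put $\eta_j:=\int\phi_j^2\,d\mu$.

The map $\mu\mapsto(\xi_j,\eta_j)_j$ is a bijection onto the set of all finite or infinite sequences of pairs of positive numbers in which the $\xi_j$ are strictly decreasing and summable. Sequences of length $k$ correspond to strings made of $k$ atoms. The positions and masses of these atoms are rational functions of the $\xi_j$ and $\eta_j$, regular at every such sequence.
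\end{Prop}

This is proved in \cite{Eck} for measures $\omega$ on $(0,1)$ with $\int r(1-r)\,d\omega<\infty$ and Dirichlet boundary conditions. Our version results from putting $r=y/(1+y)$ and $d\omega=(1-r)^{-2}d\mu$, and multiplying the eigenfunctions by $1-r$. For the rational formulae, which go back to Stieltjes, see \cite{BSS}. We call $\{\xi_j\}$ the {\em spectrum} of $\mu$, and we call $\mu$ {\em finite} if its spectrum is finite.

\begin{Lem}\label{fred}
For any string $\mu$ we have
\[
\sum_{n\ge0}\z_\mu(\{2\}^n)\,t^n=\prod_j(1+t\xi_j).
\]
\end{Lem}

\proof The product is the Fredholm determinant of the kernel. Its $n$th coefficient is the integral over $y_1<\cdots<y_n$, with respect to $\mu$, of
\[
\det\bigl(\min(y_i,y_j)\bigr)=y_1(y_2-y_1)\cdots(y_n-y_{n-1}).
\]
Integrating out the $A$'s in $\langle(AB)^n,\mu\rangle$ gives the same expression. \eop

In particular, the classical string has $\xi_j=j^{-2}$. Let $\sigma_{n,M}$ denote the monomial symmetric function with $n$ exponents equal to $2$ and $M$ exponents equal to $1$.

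\begin{Cor}\label{sym}
For any non-negative integers $n$ and $M$ we have $U_{n,M}\in\Lambda$, and for any string $\mu$,
\[
\langle U_{n,M},\mu\rangle=4^{-n}\sigma_{n,M}(\xi_1,\xi_2,\ldots).
\]
\end{Cor}

\proof Proposition 1 of \cite{BBBL} states that, for $r\le s$,
\[
(AB)^r\shf(AB)^s=\sum_{j=0}^r\binom{r+s-2j}{r-j}4^j\,U_{j,\,r+s-2j}.
\]
For fixed $r+s$ this is a unitriangular system for the $4^jU_{j,\,r+s-2j}$. The products $e_re_s$ of elementary symmetric functions expand in the $\sigma_{j,\,r+s-2j}$ with the same coefficients. Now apply Lemma~\ref{fred}. \eop

\section{An Elliptic Integral Representation}
\label{sec-int}

Fix $0<\kappa<1$ and put $P(s):=s(1-s)(\kappa-s)$. For $f$ holomorphic in $|s|<\kappa$ and for $0<z<\kappa$, define
\[
\R f(z):=\frac1\pi\int_0^z\frac{f(s)\,ds}{\sqrt{s(1-s)(z-s)}}.
\]
Then $\R f$ is holomorphic at $0$ with value $f(0)$, and $F:=\R1$ is the hypergeometric function ${}_2F_1(\frac12,\frac12;1;z)$. We use the operators
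\[
Df:=\sqrt P\,\bigl(\sqrt P f'\bigr)',\qquad Lg:=\bigl(z(1-z)g'\bigr)'-\tfrac14g.
\]
The next lemma is a case of the Euler transformation of Heun's equation; see Kazakov and Slavyanov \cite{KS}, and Takemura \cite{Ta1,Ta2}, who also points out the resulting isospectrality. For trigonometric transformations of classical MZVs see \cite{HS2}. We include a direct proof.

\begin{Lem}\label{euler}
We have $(\kappa-z)\,L\R f=\R Df$.
\end{Lem}

\proof Differentiation shows that
\begin{align*}
L_z\,\frac1{\sqrt{s(1-s)(z-s)}}&=\frac12\,\frac{\partial}{\partial s}\,\frac{\sqrt{s(1-s)}}{(z-s)^{3/2}},\\
\frac{\kappa-z}2\cdot\frac{\sqrt{s(1-s)}}{(z-s)^{3/2}}&=\sqrt{P(s)}\;\frac{\partial}{\partial s}\sqrt{\frac{\kappa-s}{z-s}}.
\end{align*}
Write $\int_0^z$ as half the integral along a loop around $[0,z]$ in the disc $|s|<\kappa$. On this loop $\sqrt{s(z-s)}$ is single-valued. We may therefore differentiate under the integral sign and integrate by parts twice without boundary terms. This gives
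\[
(\kappa-z)\,L\R f=\frac1{2\pi}\oint\bigl(\sqrt Pf'\bigr)'\sqrt{\frac{\kappa-s}{z-s}}\,ds=\R Df.
\]
\eop

\begin{Prop}\label{twos}
On the interval $(0,\kappa)$ let
\begin{equation}\label{forms}
A=\frac{dz}{z(1-z)F(z)^2},\qquad B=\frac{F(z)^2\,dz}{F(\kappa)^2(\kappa-z)}.
\end{equation}
For any non-negative integer $n$, the integral of $(AB)^n$ over the simplex $\kappa>z_1>\cdots>z_{2n}>0$ equals $\pi^{2n}/(2n+1)!$.
\end{Prop}

\proof Put
\[
\vartheta(s):=\frac1{F(\kappa)}\int_0^s\frac{dr}{\sqrt{P(r)}},\qquad f_n:=\frac{\vartheta^{2n}}{(2n)!},\qquad u_n:=\frac{\R f_n}{F}.
\]
Then $\vartheta(\kappa)=\pi$ and $u_0=1$. Each $f_n$ is holomorphic in $|s|<\kappa$, and for $n\ge1$ we have $Df_n=f_{n-1}/F(\kappa)^2$. Since $LF=0$, Lemma~\ref{euler} yields
\[
\bigl(z(1-z)F^2u_n'\bigr)'=F\cdot L(Fu_n)=\frac{F^2\,u_{n-1}}{F(\kappa)^2(\kappa-z)}.
\]
For $n\ge1$ the function $u_n$ is holomorphic at $0$ and vanishes there. Integrating twice, we see by induction that $u_n(z)$ is the integral of $(AB)^n$ over $z>z_1>\cdots>z_{2n}>0$. As $z\to\kappa$, dominated convergence (after the substitution $s=zr$) gives
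\[
u_n(z)\to\frac1{\pi F(\kappa)}\int_0^\kappa\frac{f_n(s)\,ds}{\sqrt{P(s)}}=\frac1\pi\int_0^\pi\frac{\vartheta^{2n}}{(2n)!}\,d\vartheta=\frac{\pi^{2n}}{(2n+1)!}.
\]
\eop

\section{Extensions of the Zagier Identity}
\label{sec-main}

\begin{Thm}\label{class}
For a string $\mu$ the following are equivalent:
\begin{itemize}
\item[(i)] $\z_\mu(\{3,1\}^n)=2\pi^{4n}/(4n+2)!$ for all $n\ge1$;
\item[(ii)] the spectrum of $\mu$ is $\{j^{-2}:j\ge1\}$;
\item[(iii)] the values $Z_\mu$ satisfy (\ref{bb}) for all $n,M\ge0$.
\end{itemize}
The map $\mu\mapsto(\eta_1,\eta_2,\ldots)$ is a bijection from the family $\F$ of these strings onto the set of all infinite sequences of positive numbers.
\end{Thm}

\proof By Corollary~\ref{sym},
\[
\sum_{n\ge0}4^n\z_\mu(\{3,1\}^n)\,t^n=\prod_j(1+t\xi_j^2).
\]
If (i) holds, then by (\ref{zagier}) this entire function is the same as for the classical string. Comparing zeros gives (ii). If (ii) holds, then Corollary~\ref{sym} shows that $\langle U_{n,M},\mu\rangle$ has its classical value (\ref{bb}), which is (iii). The case $M=0$ of (iii) is (i). The last assertion follows from Proposition~\ref{inverse}. \eop

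We now exhibit explicit members of $\F$. For $|q|<1$ let
\[
\theta_2(q)=\sum_{j\in\mathbb Z}q^{(j+1/2)^2},\qquad\theta_3(q)=\sum_{j\in\mathbb Z}q^{j^2},\qquad\theta_4(q)=\theta_3(-q),
\]
and let $\lambda=\theta_2^4/\theta_3^4$. We use the following standard facts \cite{AGM}. The function $\lambda$ increases from $0$ to $1$ on $(0,1)$, where
\begin{equation}\label{jacobi}
1-\lambda=\theta_4^4/\theta_3^4,\qquad F(\lambda)=\theta_3^2,\qquad q\,\frac{d\lambda}{dq}=\lambda(1-\lambda)\theta_3^4.
\end{equation}
Moreover, $\lambda(e^{\pi i\tau})=\lambda(e^{\pi i\tau'})$ only if $\tau$ and $\tau'$ are equivalent under $\Gamma(2)$.

\begin{Thm}\label{modular}
{\bf (The Modular Zagier Identity)}
Let $0<p<1$ and define the sequence $a_p$ by
\[
f_p(x):=\sum_{m\ge1}a_p(m)x^m=\frac{\theta_2(px)^4\,\theta_4(px)^4}{\theta_3(p)^4\,\bigl(\lambda(p)-\lambda(px)\bigr)}.
\]
Then $a_p(m)\to1$ as $m\to\infty$, and for any positive integer $n$ we have
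\[
\z_{a_p}(\{3,1\}^n)=\frac{2\pi^{4n}}{(4n+2)!}.
\]
More generally, (\ref{bb}) holds for all $n,M\ge0$ with $\z_{a_p}$ in place of $\z$.
\end{Thm}

\proof Write $p=e^{-\pi t}$. A matrix of $\Gamma(2)$ with bottom row $(c,d)$ maps $it$ to a point with imaginary part $t/(c^2t^2+d^2)$. Since $d$ is odd, this is less than $t$ unless $c=0$. Hence $x=1$ is the only pole of $f_p$ in $|x|\le1$. By (\ref{jacobi}) we have $f_p(x)\sim1/(1-x)$ there, and so $a_p(m)\to1$.

Since $f_p>0$ on $(0,1)$, the measure $d\mu=f_p(e^{-y})\,dy$ is a string, and $\z_\mu=\z_{a_p}$. Put $\kappa=\lambda(p)$ and $z=\lambda(pe^{-y})$. By (\ref{jacobi}),
\[
|dy|=\frac{dz}{z(1-z)F(z)^2},\qquad f_p(e^{-y})=\frac{z(1-z)F(z)^4}{F(\kappa)^2(\kappa-z)}.
\]
Thus $dy$ and $d\mu$ become the forms (\ref{forms}), and Proposition~\ref{twos} gives $\z_\mu(\{2\}^n)=\pi^{2n}/(2n+1)!$. By Lemma~\ref{fred} and Euler's product for the sine, $\mu$ satisfies condition (ii) of Theorem~\ref{class}. \eop

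{\em Remark.} As $p\to0$ we have $f_p(x)\to x/(1-x)$, which is the classical case. The sequences $a_p$ are all different, because $a_p(1)=(1+p^2+p^6+p^{12}+\cdots)^{-4}$.

\medskip
{\em Example.} For $p=e^{-\pi}$ we have $\lambda(p)=\frac12$ and $\theta_3(p)^4=\pi/\Gamma(\frac34)^4$. Define integers $d(m)$ by
\[
\sum_{m\ge1}d(m)q^m=\frac{(\theta_2\theta_3\theta_4)^4}{16\,(\theta_4^4-\theta_2^4)}=q+24q^2+540q^3+12480q^4+\cdots.
\]
Then $a_p(m)=32\,\pi^{-1}\Gamma(\frac34)^4\,d(m)e^{-\pi m}$, and the case $n=1$ of Theorem~\ref{modular} reads
\[
\sum_{j>k>0}\frac{d(j-k)\,d(k)}{j^3k}\,e^{-\pi j}=\frac{\pi^6}{368640\,\Gamma(\frac34)^8}.
\]

\section{All Identities Valid on the Family}
\label{sec-all}

We show next that condition (iii) of Theorem~\ref{class} cannot be refined.

Define a coproduct on $\D$ by $\Delta w:=\sum u\otimes v$, summed over the factorizations $w=uv$ into two Dyck words. Deconcatenation respects shuffles, and two non-negative heights have sum $0$ only if both vanish. Hence $\Delta$ is multiplicative, and $\D$ is a connected graded Hopf algebra. Its characters form a group under $(g*g')(w):=\sum g(u)g'(v)$. We identify a string $\mu$ with the character $\langle\,\cdot\,,\mu\rangle$, and we take limits of characters word by word.

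The series $E(t):=\sum_k(AB)^kt^k$ satisfies $\Delta E=E\otimes E$. Therefore the coefficients $P_1,P_2,\ldots$ of $\log E$ are primitive. They generate $\Lambda$, and they are non-zero, since $E$ takes the value $1+t\xi_1$ on a string with one atom. In characteristic $0$, a commutative connected graded Hopf algebra is a polynomial algebra, and its non-zero primitive elements are indecomposable \cite{MM}. So $\D$ is a polynomial algebra on a set of homogeneous generators that includes all the $P_k$.

\subsection{Gluing Strings}

We encode a finite string by the {\em list} $(\alpha_1,\beta_1,\ldots,\alpha_k,\beta_k)$, where $\beta_i$ is the mass at $\alpha_1+\cdots+\alpha_i$. For a Dyck word $w$, the number $\langle w,\mu\rangle$ is then the coefficient of $w$ in
\begin{equation}\label{exp}
e^{\alpha_1A}e^{\beta_1B}\cdots e^{\alpha_kA}e^{\beta_kB}.
\end{equation}
Let $\nu_\xi$ be the string with list $(1,\xi)$; its spectrum is $\{\xi\}$. The separation of scales used below is familiar from the theory of multipeakons \cite{BSS}.

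\begin{Lem}\label{glue}
(a) Let $\mu$ and $\nu$ be finite strings with disjoint spectra $J$ and $J'$. Then $\mu*\nu$ is a limit of strings with spectrum $J\cup J'$, whose lists begin with entries converging to the list of $\mu$.

(b) Let $J$ be a finite subset of $\{j^{-2}:j\ge1\}$ and let $x_1,x_2,\ldots$ enumerate its complement. For every string $\mu$ with spectrum $J$, the character $\mu*\nu_{x_1}*\nu_{x_2}*\cdots$ is a limit of members of $\F$.
\end{Lem}

\proof (a) Divide the $\alpha_i$ of $\nu$ by $\varepsilon$, multiply its $\beta_i$ by $\varepsilon$, and append the result to the list of $\mu$. By (\ref{exp}), each factorization $w=uv$ of a Dyck word contributes to the new string a term proportional to $\varepsilon^{h(u)}$. So this string tends to $\mu*\nu$ as $\varepsilon\to0$. By Lemma~\ref{fred}, its spectrum tends to $J\cup J'$.

To make the spectrum exact, keep the $\eta_j$ of $\mu$ and $\nu$ fixed and let the vector $\xi$ of their eigenvalues vary in a small closed ball about its given value $\xi^0$. The eigenvalues of the glued string define a continuous map $\xi\mapsto\xi+o(1)$, uniformly as $\varepsilon\to0$. By Brouwer's theorem this map takes the value $\xi^0$, at a point that tends to $\xi^0$.

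(b) The products $\tau_r:=\nu_{x_{r+1}}*\nu_{x_{r+2}}*\cdots$ converge, since the partial products increase and obey (\ref{bound}). The same bound shows that $\tau_r$ tends to the identity. Fix $K$ and $\delta>0$. Starting from $\mu_0=\mu$, use (a) to choose finite strings $\mu_r$ with spectrum $J\cup\{x_1,\ldots,x_r\}$ such that
\begin{itemize}
\item the list of $\mu_r$ begins with entries within a factor $\exp(\pm2^{-r})$ of those of $\mu_{r-1}$;
\item $\mu_r*\tau_r$ and $\mu_{r-1}*\tau_{r-1}$ differ by less than $2^{-r}\delta$ on all Dyck words of degree at most $K$.
\end{itemize}
The lists converge to an infinite list of positive numbers, which defines a measure $\mu_\infty$. The list of $\mu_r$ is within a factor $\exp(\pm2^{-r})$ of an initial segment of this list. The coefficient of $w$ in (\ref{exp}) is a homogeneous polynomial with non-negative coefficients, so monotone convergence gives $\langle w,\mu_\infty\rangle=\lim_r\langle w,\mu_r\rangle$ for every Dyck word $w$. Hence $\mu_\infty\in\F$ by Lemma~\ref{fred}, and $\mu_\infty$ is within $\delta$ of $\mu*\tau_0$ in degrees up to $K$. \eop

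\begin{Lem}\label{invariant}
Suppose that $f\in\D$ takes equal values on any two finite strings with the same spectrum. Then $f\in\Lambda$. If in addition $f$ involves only low words, then $f$ is a linear combination of the $U_{n,M}$.
\end{Lem}

\proof The polynomials $Q_r(\xi_1,\ldots,\xi_r):=(\nu_{\xi_1}*\cdots*\nu_{\xi_r})(f)$ have bounded degree, and $Q_{r+1}$ reduces to $Q_r$ at $\xi_{r+1}=0$. For distinct positive $\xi_i$, Lemma~\ref{glue}(a) shows that $Q_r$ is the value of $f$ on every string with spectrum $\{\xi_1,\ldots,\xi_r\}$. So the $Q_r$ define a symmetric function $Q$. By Lemma~\ref{fred}, some $f_0\in\Lambda$ agrees with $f$ on all finite strings.

The only Dyck words not killed by $\nu_\xi$ are the words $A^kB^k$. If $f$ involves only low words, $Q$ therefore has degree at most $2$ in each variable. By Corollary~\ref{sym} we may then take for $f_0$ a combination of the $U_{n,M}$.

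In either case $f-f_0$ pairs to zero with (\ref{exp}), identically in the $\alpha_i$ and $\beta_i$. In particular it pairs to zero with $e^{t_1w_1}\cdots e^{t_Nw_N}$ for every word $w=w_1\cdots w_N$. Taking the coefficient of $t_1\cdots t_N$ shows that $w$ does not occur in $f-f_0$. \eop

\subsection{The Ideal of Relations}

\begin{Thm}\label{ideal}
An element $f\in\D$ vanishes on every $\mu\in\F$ if and only if it lies in the ideal of $\D$ generated by the elements $(AB)^k-\pi^{2k}/(2k+1)!$, $k\ge1$.
\end{Thm}

\proof These elements vanish on $\F$ by Theorem~\ref{class}. Conversely, let $f$ vanish on $\F$ and have degree at most $K$. Let $\D_K$ be the Hopf subalgebra generated by the Dyck words of degree at most $K$. It is the polynomial ring in the generators of degree at most $K$, so $\D_K\cap\Lambda=\C[P_1,\ldots,P_K]$. Its characters form a unipotent algebraic group $G$. Let $G_0$ be the normal subgroup defined by $P_1=\cdots=P_K=0$.

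For a finite set $J\subset\{j^{-2}\}$, let $X_J\subset G$ be the Zariski closure of the strings with spectrum $J$. It lies in one coset of $G_0$. It is irreducible, because these strings are rationally parametrized by the $\eta_j$. By Lemma~\ref{glue}(a), $X_{J'}*X_J\subset X_{J'\cup J}$ whenever $J$ and $J'$ are disjoint.

Choose $J$ with $\dim X_J$ maximal, and let $H:=\{g\in G:g*X_J=X_J\}$, a closed subgroup. Let $\mu$ and $\mu'$ be finite strings with the same spectrum $J'\subset\{j^{-2}\}\setminus J$. By maximality,
\[
\mu*X_J=X_{J'\cup J}=\mu'*X_J,
\]
and so $\mu^{-1}*\mu'\in H$. Now $\mu^{-1}*\mu'$ is a rational function of the spectral data, and decreasing tuples drawn from an infinite set are Zariski dense. Hence $\mu^{-1}*\mu'\in H$ for {\em any} two finite strings with the same spectrum.

By Lemma~\ref{invariant}, every element of $\D_K$ that is constant on the cosets $g*H$ therefore lies in $\C[P_1,\ldots,P_K]$. Since $G$ is unipotent, $G/H$ is affine \cite{Ro}, so such elements separate these cosets. Thus $G_0\subset H$, and $X_J$ is a full coset of $G_0$.

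By Lemma~\ref{glue}(b), the Zariski closure of $\F$ contains a right translate of $X_J$. It is therefore the whole affine subspace of $G$ on which $P_1,\ldots,P_K$ take their classical values. The ideal of this subspace is generated by the stated elements with $k\le K$. \eop

\begin{Thm}\label{only}
Fix $n,M\ge0$. A linear combination $\sum c(w)\langle w,\mu\rangle$, taken over all low words $w$ of type $(n,M)$, is independent of $\mu\in\F$ if and only if all the coefficients $c(w)$ are equal.
\end{Thm}

\proof Sufficiency is Theorem~\ref{class}. Let $V$ be the set of characters of $\D$ that agree on $\Lambda$ with the classical string. By Theorem~\ref{ideal} it is enough to show that, if $f=\sum c(w)w$ is constant on $V$, then $c$ is constant. We use induction on the degree $K=2n+M$, the case $K=0$ being trivial. Put $c=0$ on words of other types. By a second induction we prove, for $k=0,\ldots,K$, the statement
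\begin{itemize}
\item[$(C_k)$] $c(uv)=c(u'v)$ for all low words $u,u',v$ such that $u$ and $u'$ have degree $k$ and the same type.
\end{itemize}
Here $(C_0)$ is trivial and $(C_K)$ is our claim.

Let $k\ge1$ and assume $(C_j)$ for $j<k$. Take $g\in V$ and finite strings $\mu,\mu'$ with the same spectrum. Multiply their masses by $\varepsilon$ to obtain $\mu_\varepsilon$ and $\mu'_\varepsilon$, and put $g_\varepsilon:=\mu_\varepsilon^{-1}*g$. Then $g_\varepsilon\to g$ as $\varepsilon\to0$. Both $\mu_\varepsilon*g_\varepsilon$ and $\mu'_\varepsilon*g_\varepsilon$ lie in $V$, so
\[
\sum_{j=0}^K\varepsilon^j\sum_{\deg v=K-j}g_\varepsilon(v)\sum_{\deg u=j}c(uv)\bigl(\langle u,\mu'\rangle-\langle u,\mu\rangle\bigr)=0.
\]
For $j<k$ the innermost sum vanishes, by $(C_j)$ and Corollary~\ref{sym}. Dividing by $\varepsilon^k$ and letting $\varepsilon\to0$, we find that
\[
\sum_{\deg u=k}\Bigl(\sum_vc(uv)g(v)\Bigr)u
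\]
satisfies the hypothesis of Lemma~\ref{invariant}. Its coefficients therefore depend only on the type of $u$. So for $u,u'$ as in $(C_k)$,
\[
\sum_v\bigl(c(uv)-c(u'v)\bigr)g(v)=0\qquad\mbox{for all }g\in V.
\]
Only the words $v$ of one type contribute, and they have degree $K-k<K$. By the first induction, $c(uv)-c(u'v)$ is the same for all of them. Taking for $g$ the classical string, whose values are positive, shows that this common value is $0$. \eop

\begin{Cor}
The cyclic insertion identity (\ref{cyclic}) for a given sequence $(m_0,\ldots,m_{2n})$ holds for all $\mu\in\F$ if and only if $n=0$ or $M\le1$.
\end{Cor}

\proof These are exactly the cases in which the sequences of length $2n+1$ and sum $M$ form a single orbit under rotation. Apply Theorems~\ref{class} and~\ref{only}. \eop

\section{A Converse to Cyclic Insertion}
\label{sec-rigid}

An individual non-classical string could still satisfy all the identities (\ref{cyclic}). We now exclude this for smooth densities. Throughout this section, in the variable $x=e^{-y}$,
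\[
A=\frac{dx}x,\qquad B=d\mu=\frac{b(x)\,dx}{1-x},
\]
where $b$ is positive and continuously differentiable on $[0,1]$. Put
\[
t(x):=\int_0^x\sqrt{\frac{b(r)}{r(1-r)}}\,dr,\qquad\ell:=t(1),\qquad\rho:=\sqrt{\frac{x\,b(x)}{1-x}},\qquad\varphi:=\log\rho.
\]
We regard $\rho$ and $\varphi$ as functions of $t\in(0,\ell)$. Then $A=dt/\rho$ and $B=\rho\,dt$, and for some constant $C$,
\begin{equation}\label{phi}
-C\le\varphi'(t)\le\frac{C}{t(\ell-t)}.
\end{equation}

\begin{Lem}\label{limit}
Let $\alpha,\beta,\gamma>0$ have sum $\ell$. If $M=m_0+m_1+m_2\to\infty$ and $\ell\cdot(m_2,m_1,m_0)/M\to(\alpha,\beta,\gamma)$, then
\[
\frac{Z_\mu(m_0,m_1,m_2)}{\z_\mu(\{2\}^{M+2})}\to\frac{\rho(\alpha)}{\rho(\alpha+\beta)}.
\]
\end{Lem}

\proof Let $N=2M+4$, and let $t_1<\cdots<t_N$ be the order statistics of $N$ independent uniform points in $(0,\ell)$. For a low word $w$ of length $N$, let $h_i$ be the height of its prefix of length $N-i$. Summation by parts gives $\langle w,\mu\rangle=(\ell^N/N!)\,\mathbb EX_w$, where
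\[
X_w:=\exp\Bigl(-\sum_{i=1}^{N-1}h_i\bigl(\varphi(t_{i+1})-\varphi(t_i)\bigr)\Bigr).
\]
By (\ref{phi}), $X_w\le e^{2C\ell}$. With probability $(1-2/N)^N$ all the points lie in $[\ell/N,\ell-\ell/N]$, so (\ref{phi}) also gives $\mathbb EX_w\ge N^{-C'}$ for a constant $C'$. Events of exponentially small probability are therefore negligible in $\mathbb EX_w$.

Let $w$ represent $Z(m_0,m_1,m_2)$ and let $w_0=(AB)^{M+2}$. Then $X_w=X_{w_0}e^{-\Sigma}$, where
\[
\Sigma:=2\sum_{\substack{i\text{ even}\\ 2m_2<i\le2m_2+2m_1+2}}\bigl(\varphi(t_{i+1})-\varphi(t_i)\bigr).
\]
The spacings of the $t_i$ are distributed as independent exponential variables rescaled to have sum $\ell$. Fix $\delta>0$. By Cram\'er's bound, outside an event of exponentially small probability, both $t_j$ and $2\sum_{i<j,\ i\text{ even}}(t_{i+1}-t_i)$ are within $\delta$ of $j\ell/N$ for all $j$. Approximate $\varphi'$ uniformly by a step function near $[\alpha,\alpha+\beta]$. For small $\delta$ and large $N$ we see that, outside this event, $\Sigma$ is arbitrarily close to $\varphi(\alpha+\beta)-\varphi(\alpha)$. The lemma follows. \eop

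\begin{Thm}\label{rigid}
Let $b$ be positive and continuously differentiable on $[0,1]$. Then
\[
Z_\mu(i,j,k)+Z_\mu(j,k,i)+Z_\mu(k,i,j)=\z_\mu(\{2\}^{i+j+k+2})
\]
holds for all $i,j,k\ge0$ if and only if $b$ is constant.
\end{Thm}

\proof Both sides are homogeneous of the same degree in $b$, so we may assume that $b(1)=1$. For $b=1$ the identity is a case of (\ref{cyclic}), proved in \cite{HS}. Conversely, if it holds, then Lemma~\ref{limit} gives
\begin{equation}\label{feq}
\frac{\rho(\alpha)}{\rho(\ell-\gamma)}+\frac{\rho(\beta)}{\rho(\beta+\gamma)}+\frac{\rho(\gamma)}{\rho(\ell-\beta)}=1
\end{equation}
for all positive $\alpha,\beta,\gamma$ with sum $\ell$. From the definitions, as $t\to0$,
\begin{equation}\label{ends}
\rho(t)=\frac t2+O(t^3),\qquad\frac1{\rho(\ell-t)}=\frac t2+O(t^3).
\end{equation}
Fix $\beta$ and expand (\ref{feq}) to first order in $\gamma$. We obtain $\varphi'(\beta)=\cosh\varphi(\ell-\beta)$. With $\psi(t):=-\varphi(\ell-t)$, this says that
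\[
\varphi'=\cosh\psi,\qquad\psi'=\cosh\varphi.
\]
Hence $\sinh\varphi-\sinh\psi$ is constant. By (\ref{ends}) both terms are $-1/t+O(t)$, so $\varphi=\psi$. Thus $\rho'=(1+\rho^2)/2$, which gives $\rho=\tan(t/2)$ and $\ell=\pi$. Finally, $dx/x=dt/\rho$ yields $x=\sin^2(t/2)$, and $b=\rho^2(1-x)/x=1$. \eop

{\em Example.} For the string of Theorem~\ref{modular}, the function $b(x)=(1-x)f_p(x)/x$ is analytic and positive on $[0,1]$, and $b(0)=a_p(1)<1=b(1)$. So for every $p\in(0,1)$ the sums $\z_{a_p}$ satisfy all the identities (\ref{bb}) but violate some identity (\ref{cyclic}) with $n=1$.

\medskip
We have not been able to remove the smoothness assumption from Theorem~\ref{rigid}. Stretching the $y$-axis by a constant and dividing $\mu$ by the same constant leaves the values of all Dyck words unchanged, and we expect this to be the only freedom.

\begin{Conj}
Up to this rescaling, the classical string is the only string that satisfies all the identities (\ref{cyclic}).
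\end{Conj}

\end{document}
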